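\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,float,algorithm,algpseudocode}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]
\newtheorem{assumption}{Assumption}[section]

\begin{document}

\title{Random Batch Methods for Hamiltonian particle systems\\ over exponentially long times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Random Batch Method advances $N$ interacting particles at cost $O(N)$ per step.
Jin, Li and Liu asked how such a method can be made to work for Hamiltonian systems over long times.
We prove that the original method gains an energy of order $N$ by time $O(1/\tau)$, where $\tau$ is the step size.
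We then show that this heating is removed by drawing finitely many random divisions, reusing them periodically, and weakening the interactions of very fast particles.
The new method is symplectic, has the same cost per step, and works with batches of two.
For analytic potentials, it conserves the true energy per particle on $[0,T]$ up to $O(\tau^{2/5}\log^2(T/\tau))$, with $T$ as large as $\exp(\tau^{-a})$ for any $a<1/5$.
On every bounded time window in $[0,T]$, it also follows an exact trajectory to the same accuracy.
Both bounds hold for all initial states with bounded energy per particle, uniformly in $N$ and in the dimension.
As applications, we prove that thermal equilibria persist for exponentially long times, and we extend the result, with smaller exponents, to periodic Lipschitz forces.
\end{abstract}

\section{Introduction}

Plasmas, stellar systems and isolated molecular systems are described by Newton's equations for many particles.
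Their simulation usually has to run far beyond the time over which a single trajectory can be predicted.
What one then asks of an algorithm is that it move the particles correctly over each short interval, and that it stay on the correct energy level throughout.
We study this problem for
\begin{gather}\label{eq:sys}
\dot X^i=V^i,\qquad \dot V^i=-\frac1{N-1}\sum_{j:j\ne i}\nabla_xW(X^i,X^j),\qquad i=1,\ldots,N,
\end{gather}
where $X^i,V^i\in\mathbb R^d$ and $W(x,y)=W(y,x)$.
The choice $W(x,y)=W_0(x-y)+U(x)+U(y)$ includes an external potential $U$.
The flow $\varphi_t$ of \eqref{eq:sys} conserves
\begin{gather}\label{eq:H}
H(z)=\frac12\sum_i|v^i|^2+\frac1{N-1}\sum_{i<j}W(x^i,x^j),\qquad z=(x^i,v^i)_{i\le N}.
\end{gather}

Evaluating all forces takes $O(N^2)$ operations.
The method RBM-1 of Jin, Li and Liu \cite{JLL} reduces this to $O(N)$.
In each step of length $\tau$, it groups the particles at random into small batches and keeps only the interactions within batches.
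For Hamiltonian systems, \cite[Theorem A.1]{JLL} gives the error $C(T)\sqrt\tau$ on a fixed interval $[0,T]$, uniformly in $N$.
The design of random algorithms for long Hamiltonian simulations is posed as an open question in \cite[Section 4.1]{JLL}.

The long time estimates known to us rely on dissipation; see \cite{JLS,JLYZ,HJL}.
Without it, the random force produces the numerical heating discussed in \cite{JLS,LLP}.
In practice the heat is removed by a thermostat, or by the energy bath of Liang, Xu and Zhou \cite{LXZ}.
These devices give up the symplectic structure, and with it the conservation of phase space volume.

The method proposed here, which we call RBM-c (for cyclic), keeps this structure.
It draws $m$ divisions once and runs through them periodically.
With $1\ll m\ll 1/\tau$, one period contains enough batches to reproduce the full interaction, yet is so short that the system absorbs almost no energy from the switching.
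Our main result, Theorem \ref{thm:main}, states that for a suitable $m$,
\[
\sup_{0\le t\le T}\frac{|H(Z(t))-H(Z(0))|}{N}\le C\tau^{2/5}\log^2(T/\tau)
\]
along the numerical solution $Z$, for $T$ up to $\exp(\tau^{-a})$ with $a<1/5$.
On each bounded subinterval, $Z$ stays equally close to a solution of \eqref{eq:sys}.
No bound on the numerical solution is assumed, and a single draw of the divisions works for all initial states.
In contrast, RBM-1 loses the energy by time $O(1/\tau)$ (Proposition \ref{prop:heat}).

The proof draws on several earlier ideas.
Exponentially long conservation for symplectic maps near the identity goes back to Neishtadt \cite{Nei} and Benettin and Giorgilli \cite{BG}; see also \cite{HLW}.
Its analogue for rapidly driven many-body systems is known as prethermalization \cite{ADHH,KMS,Mori}.
We build the modified energy by interpolating the numerical orbit, in the spirit of Skeel and Hardy \cite{SH}, and we estimate the interpolation error by an analyticity argument of Gelfreich and Vieiro \cite{GV}.
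Approximating a complete graph by a sparse random one in the cut norm is standard \cite{GuV}, and mean field limits on fixed random graphs were studied in \cite{CDG}.
Reusing one random order is also familiar from stochastic gradient methods \cite{MKR}.
What is new is the algorithm, together with the proof that its modified energy is close to the \emph{true} energy \eqref{eq:H}, uniformly in $N$, over all of an unbounded phase space.

We should say plainly what is not achieved.
The unsoftened Coulomb force, which is the case of greatest physical interest, is not covered.
For that force in three dimensions, even the mean field limit of \eqref{eq:sys} from general smooth independent data is known only for short times \cite{HL}; see \cite{DJ} for two dimensions.
Our unconditional order $2/5$ is below the finite time order $1/2$ of RBM-1.
As in the analysis of \cite{JLL}, the small systems within the batches are solved exactly.
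We report no numerical experiments.

Section \ref{sec:alg} describes the heating of RBM-1 and introduces RBM-c.
Section \ref{sec:error} states and proves the main theorem.
Section \ref{sec:app} applies it to thermal equilibria and to forces of low regularity.
Section \ref{sec:concl} concludes, and Appendix \ref{app:heat} proves the heating estimate.

\section{The Random Batch Methods for Hamiltonian systems}\label{sec:alg}

Fix a batch size $p\ge2$ dividing $N$.
A division of $\{1,\ldots,N\}$ into batches of size $p$ is encoded by the matrix $A$ with $A_{ij}=1/(p-1)$ if $i\ne j$ share a batch, and $A_{ij}=0$ otherwise.
It is symmetric and its rows sum to one.
For a uniformly random division,
\begin{gather}\label{eq:Abar}
\mathbb EA=\bar A,\qquad \bar A_{ij}=\frac{1_{i\ne j}}{N-1}.
\end{gather}

\subsection{Heating by fresh batches (RBM-1)}

In each step, RBM-1 draws a new independent $A$ and solves \eqref{eq:sys} for time $\tau$ with the weights $A_{ij}$ in place of $\bar A_{ij}$.
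Each step is symplectic, but the energy drifts.
We write $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$.

\begin{proposition}\label{prop:heat}
Let $W(x,y)=W_0(x-y)$ with $W_0$ real analytic and nonconstant on $\mathbb T^d$, and fix $p$.
Let the initial states be independent, with a common bounded density of finite kinetic energy.
There are $C,\tau_0,N_0>0$ such that, for $\tau\le\tau_0$ and $N\ge N_0$, RBM-1 satisfies
\[
\mathbb EH(Z(t))\ge\mathbb EH(Z(0))+N\qquad\text{at some time }t\le C/\tau.
\]
\end{proposition}

The proof is in Appendix \ref{app:heat}.
It shows that the drift comes from the independence between the present state and the next division.

\subsection{The cyclic algorithm (RBM-c)}

A periodic schedule removes this independence.
It can, however, resonate with particles that travel a distance of order one within a period.
We therefore introduce a speed $\kappa\in[1,\infty]$ and the factors
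\begin{gather}\label{eq:chi}
\chi_i(v)=\begin{cases}\exp(-v\cdot v/\kappa^2),&|V^i(0)|\le\kappa,\\ 0,&|V^i(0)|>\kappa.\end{cases}
\end{gather}
Particles with $\chi_i=0$ are called \emph{idle}.
For $\kappa=\infty$ all factors equal one.
For a symmetric matrix $A$ with zero diagonal, put
\begin{gather}\label{eq:HA}
P_A(z)=\frac12\sum_{i,j}A_{ij}\,\chi_i(v^i)\chi_j(v^j)W(x^i,x^j),\qquad
H_A(z)=\frac12\sum_i|v^i|^2+P_A(z).
\end{gather}
When $A$ is a division, Hamilton's equations for $H_A$ decouple over the batches.

\begin{algorithm}[H]
\caption{(RBM-c)}
\begin{algorithmic}[1]
\State Draw independent uniform divisions $A^1,\ldots,A^m$.
\For{$n=1,2,\ldots$}
\State Take $l\in\{1,\ldots,m\}$ with $l\equiv n \pmod m$.
\For{each batch $\mathcal C$ of $A^l$}
\State For $i\in\mathcal C$ and $t\in[(n-1)\tau,n\tau)$, solve
\begin{gather}\label{eq:batch}
\begin{split}
\dot X^i&=V^i+\frac{\nabla\chi_i(V^i)}{p-1}\sum_{j\in\mathcal C,\,j\ne i}\chi_j(V^j)W(X^i,X^j),\\
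\dot V^i&=-\frac{\chi_i(V^i)}{p-1}\sum_{j\in\mathcal C,\,j\ne i}\chi_j(V^j)\nabla_xW(X^i,X^j).
\end{split}
\end{gather}
\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

We write $Z(t)$ for the resulting trajectory, $A(t)$ for the division in use at time $t$, and $h=m\tau$ for the period.

\subsection{Some discussions about the algorithm}

\begin{enumerate}
\item A step costs $O(pN)$ operations, as for RBM-1.
The divisions need not be stored, since it suffices to reset the random number generator every $m$ steps.
\item Once the idle particles are fixed, every step is a Hamiltonian flow, so it is symplectic and preserves volume.
If $W(x,y)=W_0(x-y)$, it conserves momentum exactly.
If $W_0$ is also radial, it conserves angular momentum exactly.
\item We will take $\kappa=\tau^{-1/5}$.
Thus $\chi_i\to1$ as $\tau\to0$, and for compactly supported initial data no particle is idle when $\tau$ is small.
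The choice $\kappa=\infty$ is discussed in Remark \ref{rmk:half}.
\item In the setting of Proposition \ref{prop:heat}, RBM-1 needs at least a multiple of $T$ steps per unit time to keep the energy on $[0,T]$.
By Theorem \ref{thm:main}, a power of $\log T$ suffices for RBM-c.
\end{enumerate}

\section{A long time error analysis for RBM-c}\label{sec:error}

\begin{assumption}\label{ass:W}
The potential $W$ is real and symmetric.
There are a complex measure $\mu$ and numbers $0<\rho\le1/4$, $B\ge1$ such that
\[
W(x,y)=\int e^{\mathrm i(k\cdot x+l\cdot y)}\,\mu(dk\,dl),\qquad
\int e^{4\rho(|k|+|l|)}\,|\mu|(dk\,dl)\le B.
\]
\end{assumption}

This covers all periodic analytic potentials and Gaussian potentials.
It also covers the softened Coulomb and Newton potentials $\pm(|x-y|^2+\eta^2)^{-1/2}$ in $\mathbb R^3$.

Throughout this section, $C$ and $1/c$ denote constants bounded by fixed polynomials in $B$ and $1/\rho$.
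They do not depend on $N,d,p,\tau,m,\kappa,T$ or the initial state.
For $z=(z^i)_{i\le N}$ with $z^i=(x^i,v^i)\in\mathbb C^{2d}$, and for a real matrix $D$, set
\[
|z|_\infty=\max_i|z^i|,\qquad |z|_1=\frac1N\sum_i|z^i|,\qquad
\|D\|=\frac1N\max_{a,b\in[-1,1]^N}a^TDb.
\]
For real $z$, let $\mathcal K(z)=\frac1N\sum_i|v^i|^2$.
We call the divisions \emph{balanced} if
\begin{gather}\label{eq:bal}
\max_{1\le k\le m}\Big\|\sum_{l\le k}(A^l-\bar A)\Big\|\le9\sqrt m.
\end{gather}
This is the only way in which randomness enters the analysis.

\begin{theorem}\label{thm:main}
The divisions are balanced with probability at least $1-e^{-N}$.
Suppose that they are, and that Assumption \ref{ass:W} holds.
There are constants $c,C$ with the following property.
Let $T\ge1$, $0<\tau\le1/3$ and $L=\log(T/\tau)$.
Run RBM-c with
\begin{gather}\label{eq:param}
\kappa=\tau^{-1/5},\qquad m=\lfloor c\,\tau^{-4/5}L^{-2}\rfloor,
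\end{gather}
and assume $m\ge1$.
Then for every initial state, with $\varepsilon=(1+\mathcal K(Z(0)))\,\tau^{2/5}L^2$,
\begin{align}
|H(Z(t))-H(Z(0))|&\le CN\varepsilon, &&0\le t\le T,\label{eq:energy}\\
|Z(t+s)-\varphi_s(Z(t))|_1&\le C\varepsilon(1+s)e^{C_0s}, &&0\le t\le t+s\le T.\label{eq:shadow}
\end{align}
Here $C_0$ depends only on the Lipschitz constant of $\nabla W$.
\end{theorem}

For example, $T=\exp(\tau^{-1/10})$ gives $\varepsilon=O(\tau^{1/5})$.
More generally, $\varepsilon\to0$ as $\tau\to0$ if $T\le\exp(\tau^{-a})$ with $a<1/5$.

The theorem will follow from an estimate for general parameters.
Define the vector fields
\[
G_A^i=(\nabla_{v^i}P_A,\,-\nabla_{x^i}P_A),\qquad F_A^i=(v^i,0)+G_A^i.
\]
Note that $P_A$ and $G_A$ are linear in $A$, and that $\dot Z=F_{A(t)}(Z)$.
Write $\bar H=H_{\bar A}$ and $\bar F=F_{\bar A}$.
These describe the fully coupled system with the factors \eqref{eq:chi}.

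\begin{proposition}\label{prop:main}
Let Assumption \ref{ass:W} hold, and let the divisions be balanced.
Let $T\ge1$, $0<\tau\le1/3$, $L=\log(T/\tau)$, $\kappa\in[1,\infty]$ and $R\ge1$.
Suppose that all particles that are not idle have speed at most $R$ on $[0,T]$, and that $m\tau RL\le c$.
Then, for $0\le t\le t+s\le T$,
\begin{gather}
\Big|Z(t+s)-Z(t)-\int_t^{t+s}\bar F(Z(r))\,dr\Big|_1\le Cm^{-1/2}(h+s),\label{eq:resid}\\
|\bar H(Z(t))-\bar H(Z(0))|\le CNLm^{-1/2}.\label{eq:barH}
\end{gather}
\end{proposition}

The proof uses two norms.
In $|\cdot|_\infty$, the map over one period is analytic and close to the identity, uniformly in $N$.
This yields a quantity that is conserved up to an exponentially small error (Lemma \ref{lem:drift}).
In $|\cdot|_1$, the batches reproduce the full force.
This shows that the conserved quantity is close to $\bar H$ (Lemma \ref{lem:compare}).
We begin with the consistency of the batches.

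\begin{lemma}\label{lem:bal}
Condition \eqref{eq:bal} holds with probability at least $1-e^{-N}$.
\end{lemma}

\begin{proof}
Fix $a,b\in\{-1,1\}^N$.
Generate a division $A$ from a uniform random permutation, and put $f=a^T(A-\bar A)b$.
Then $\mathbb Ef=0$ by \eqref{eq:Abar}.
Exchanging two labels affects only two rows and two columns of $A$, so it changes $f$ by at most $8$.

Reveal the permutation one value at a time.
Two choices of the next value lead to conditional laws that differ by a transposition.
Each increment of the associated martingale therefore ranges in an interval of length at most $8$.
Hoeffding's lemma gives $\mathbb Ee^{\theta f}\le e^{8N\theta^2}$.
By independence and Doob's inequality,
\[
\mathbb P\Big(\max_{k\le m}\sum_{l\le k}a^T(A^l-\bar A)b\ge9N\sqrt m\Big)\le e^{-81N/32}.
\]
The maximum defining $\|\cdot\|$ is attained at sign vectors, and there are $4^N$ pairs $(a,b)$.
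Since $81/32-\log4>1$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:bounds}
Let $D$ be real and symmetric with zero diagonal, and let $A\in\{A^1,\ldots,A^m,\bar A\}$.
The functions $P_D,G_D$ are holomorphic near the set $|\operatorname{Im}z|_\infty\le3\rho$.
On this set,
\begin{gather}\label{eq:b1}
|G_A(z)|_\infty+\tfrac1N|P_A(z)|\le C,\qquad |G_D(z)|_1+\tfrac1N|P_D(z)|\le C\|D\|.
\end{gather}
For real $z,z'$ and any direction $\zeta$,
\begin{gather}\label{eq:b2}
|\partial G_D(z)\zeta|_1+\tfrac1N|\partial P_D(z)\zeta|\le C\|D\|\,|\zeta|_\infty,\qquad
|\bar F(z)-\bar F(z')|_1\le C_1|z-z'|_1,
\end{gather}
where $C_1\le C$.
\end{lemma}

\begin{proof}
Put $a_{i,k}(z^i)=\chi_i(v^i)e^{\mathrm ik\cdot x^i}$.
If $|\operatorname{Im}z^i|\le4\rho\le1$, then $|a_{i,k}|\le e^{1+4\rho|k|}$.
By Cauchy's estimate, the first two derivatives of $a_{i,k}$ are at most $Ce^{4\rho|k|}$ when $|\operatorname{Im}z^i|\le3\rho$.
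Using the symmetry of $D$ and $W$,
\[
P_D=\frac12\int\sum_i a_{i,k}\sum_jD_{ij}a_{j,l}\,d\mu,\qquad
\nabla_{z^i}P_D=\int\nabla a_{i,k}\sum_jD_{ij}a_{j,l}\,d\mu .
\]
For $D=A$, the rows and columns sum to one.
This gives the first bound in \eqref{eq:b1} and the second in \eqref{eq:b2}.
For general $D$ and complex $b$, splitting $b$ into real and imaginary parts gives
\[
\frac1N\sum_i\Big|\sum_jD_{ij}b_j\Big|\le2\|D\|\max_j|b_j|.
\]
This gives the second bound in \eqref{eq:b1}.
The first bound in \eqref{eq:b2} follows from it by Cauchy's estimate along the line $z+\theta\zeta$.
\end{proof}

From here to the end of the proof of Proposition \ref{prop:main}, we assume its hypotheses.
Idle particles move freely, act on no other particle, and contribute nothing to the left sides of \eqref{eq:resid} and \eqref{eq:barH}.
We may therefore set their velocities to zero, while keeping $\chi_i=0$.

Extend $A(t)$ periodically to all real $t$, and extend $Z$ accordingly.
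By \eqref{eq:b1}, there is $R_1\in[1,CR]$ such that for $A\in\{A^1,\ldots,A^m,\bar A\}$,
\begin{gather}\label{eq:R1}
|F_A(z)|_\infty\le R_1\qquad\text{if }|z-Z(t)|_\infty\le3\rho\text{ for some }t\in[-1,T+1].
\end{gather}
Here $z$ may be complex.
Set
\[
\delta=hR_1,\qquad M=\lceil2L\rceil .
\]
Let $C_*\ge1$ be the absolute constant of Lemma \ref{lem:lagr} below.
We choose the constant $c$ in the proposition so that
\begin{gather}\label{eq:small}
4(C_*+1)M\delta\le\rho,\qquad C_1Mh\le1.
\end{gather}
In particular $(M+2)h\le1$, so all times used below lie in $[-1,T+1]$.

\begin{lemma}\label{lem:cons}
For $-1\le t\le t+s\le T+1$,
\[
\Big|\int_t^{t+s}G_{A(r)-\bar A}(Z(r))\,dr\Big|_1
+\frac1N\Big|\int_t^{t+s}P_{A(r)-\bar A}(Z(r))\,dr\Big|\le Cm^{-1/2}(h+s).
\]
\end{lemma}

\begin{proof}
First let $[t,t+s]$ lie in one period $[nh,(n+1)h]$.
Put $D(r)=\int_{nh}^r(A(u)-\bar A)\,du$.
This is $\tau$ times a convex combination of the partial sums in \eqref{eq:bal}, including the empty sum.
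Hence $\|D(r)\|\le9\tau\sqrt m=9hm^{-1/2}$.
Since $G_D$ is linear in $D$,
\[
\int_t^{t+s}G_{\dot D(r)}(Z(r))\,dr=\big[G_{D(r)}(Z(r))\big]_t^{t+s}
-\int_t^{t+s}\partial G_{D(r)}(Z(r))\dot Z(r)\,dr.
\]
We have $s|\dot Z|_\infty\le\delta\le1$.
By Lemma \ref{lem:bounds}, the right side has norm at most $Chm^{-1/2}$.
The same argument applies to $P$.
A general interval splits into at most $2+s/h$ such pieces.
\end{proof}

Since $\dot Z-\bar F(Z)=G_{A(t)-\bar A}(Z)$, this lemma already proves \eqref{eq:resid}.

We next construct the conserved quantity.
Let $\ell_j$ be the Lagrange polynomials for the $2M$ nodes $j=1-M,\ldots,M$.
For a sequence $y=(y_j)$, let $I[y](s)=\sum_j\ell_j(s)y_j$.

\begin{lemma}\label{lem:lagr}
There is an absolute constant $C_*\ge1$ such that $|\ell_j(s)|\le C_*/(1+|j|)$ for all complex $s$ with $|s-\frac12|\le1$.
Consequently, in any norm and for these $s$,
\begin{gather}\label{eq:interp}
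|y_j-y|\le(1+|j|)\,r\ \text{ for all nodes } j\quad\Longrightarrow\quad|I[(y_j)](s)-y|\le2C_*Mr.
\end{gather}
\end{lemma}

\begin{proof}
The nodes are $\frac12\pm b_i$, where $b_i=i-\frac12$ and $1\le i\le M$.
Let $|j-\frac12|=b_q$.
Pairing opposite nodes shows that the numerator of $\ell_j(s)$ has modulus at most
\[
(1+b_q)\prod_{i\ne q}(b_i^2+1)\le\frac{1+b_q}{b_q^2}\,\cosh\pi\prod_{i=1}^Mb_i^2 .
\]
Here we used $\prod_{i\ge1}(1+b_i^{-2})=\cosh\pi$.
Since $b_i^2=i(i-1)+\frac14$, we have $\prod_{i=1}^Mb_i^2\le e^{1/4}M!\,(M-1)!$.
The denominator has modulus $(M-1+j)!\,(M-j)!\ge M!\,(M-1)!$.
Finally, $(1+b_q)/b_q^2\le12/(1+|j|)$.
Implication \eqref{eq:interp} follows from $\sum_j\ell_j=1$.
\end{proof}

Let $\Phi$ be the map of RBM-c over one period, and put
\[
z_n=Z(nh),\qquad \gamma_n(s)=I[(z_{n+j})_j](s),\qquad s\in[0,1].
\]
The curve $\gamma_n$ joins $z_n$ to $z_{n+1}$.
The next lemma says that $\Phi$ carries $\gamma_n$ almost onto $\gamma_{n+1}$.

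\begin{lemma}\label{lem:comm}
For $0\le n\le T/h$ and $s\in[0,1]$,
\[
|\gamma_n'(s)|_\infty\le1,\qquad |(\Phi\circ\gamma_n)'(s)|_\infty\le2,\qquad
|\Phi(\gamma_n(s))-\gamma_{n+1}(s)|_\infty\le4^{-M}.
\]
\end{lemma}

\begin{proof}
All norms in this proof are $|\cdot|_\infty$.
Let $y_*=z_{n+1-M}$.
By \eqref{eq:R1}, $\Phi$ is holomorphic on the complex ball of radius $2\rho$ around $y_*$, and $|\Phi(z)-z|\le\delta$ there.
For complex $\theta$ with $|\theta|\le2$, define
\[
\Phi_\theta=\mathrm{id}+\theta(\Phi-\mathrm{id}),\qquad y_{1-M}=y_*,\qquad y_{j+1}=\Phi_\theta(y_j).
\]
At $\theta=1$ we have $y_j=z_{n+j}$.

Each iteration moves the point by at most $2\delta$.
By \eqref{eq:small}, the points $y_{1-M},\ldots,y_{M+1}$ stay within distance $\rho$ of $y_*$.
By \eqref{eq:interp}, for $|s-\frac12|\le1$,
\begin{gather}\label{eq:near}
|I[(y_j)](s)-y_0|\le4C_*M\delta,\qquad |I[(y_{j+1})](s)-y_0|\le4C_*M\delta.
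\end{gather}
Since $|y_0-y_*|\le2M\delta$, the point $I[(y_j)](s)$ also lies within distance $\rho$ of $y_*$.
At $\theta=1$, Cauchy's estimate in $s$ gives $|\gamma_n'|\le2\rho\le1$ on $[0,1]$.
Cauchy's estimate in $z$ gives $|\partial\Phi(\gamma_n(s))\zeta|\le(1+\delta/\rho)|\zeta|\le2|\zeta|$.
This proves the first two bounds.

For the third, fix $s\in[0,1]$ and consider
\[
\Delta(\theta)=\Phi_\theta\big(I[(y_j)](s)\big)-I[(y_{j+1})](s).
\]
This function is holomorphic for $|\theta|<2$, and $|\Delta|\le2\delta+8C_*M\delta\le1$ by \eqref{eq:near}.
We claim that it vanishes to order $2M$ at $\theta=0$.

For every integer $j\ge1-M$, the iterate $y_j$ is holomorphic near $\theta=0$.
Write $y_j=\sum_r\theta^rc_r(j)$, so that $c_0=y_*$.
For $r\ge1$, the difference $c_r(j+1)-c_r(j)$ is the coefficient of $\theta^{r-1}$ in $(\Phi-\mathrm{id})(y_j)$.
It is a finite sum of multilinear expressions in $c_{r_1}(j),c_{r_2}(j),\ldots$ with $r_1+r_2+\cdots=r-1$.
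By induction, $c_r$ is a polynomial in $j$ of degree at most $r$.

Put $Y(s)=\sum_{r<2M}\theta^rc_r(s)$.
Interpolation reproduces polynomials of degree less than $2M$.
Therefore $\Delta=\Phi_\theta(Y(s))-Y(s+1)$ modulo $\theta^{2M}$.
The Taylor coefficients in $\theta$ of order less than $2M$ of this expression are polynomials in $s$.
They vanish at every integer $s\ge1-M$, so they vanish identically.
This proves the claim.
The Schwarz lemma now gives $|\Delta(1)|\le2^{-2M}$.
\end{proof}

Let $\lambda=\sum_iv^i\cdot dx^i$.
Let $S(z)$ be the action $\int_0^h(V\cdot\dot X-H_{A(r)})\,dr$ of the solution of \eqref{eq:batch} starting from $z$ at time zero.
As for any Hamiltonian flow,
\begin{gather}\label{eq:exact}
\Phi^*\lambda-\lambda=dS.
\end{gather}
We define the modified energy by
\begin{gather}\label{eq:En}
E_n=\frac1h\Big(\int_{\gamma_n}\lambda-S(z_n)\Big).
\end{gather}

We will use the following bound twice.
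Let $\alpha,\beta$ be real Lipschitz curves on $[0,1]$ with the same endpoints.
Integration by parts gives
\[
\int_\alpha\lambda-\int_\beta\lambda
=\int_0^1\big[(\alpha_v-\beta_v)\cdot\alpha_x'-(\alpha_x-\beta_x)\cdot\beta_v'\big]\,ds,
\]
and hence
\begin{gather}\label{eq:area}
\Big|\int_\alpha\lambda-\int_\beta\lambda\Big|
\le N\sup_s|\alpha-\beta|_1\,\Big(\sup_s|\alpha'|_\infty+\sup_s|\beta'|_\infty\Big).
\end{gather}

\begin{lemma}\label{lem:drift}
If $0\le n<n+1\le T/h$, then $|E_{n+1}-E_n|\le3N4^{-M}/h$.
\end{lemma}

\begin{proof}
Integrating \eqref{eq:exact} along $\gamma_n$ gives
$S(z_{n+1})-S(z_n)=\int_{\Phi\circ\gamma_n}\lambda-\int_{\gamma_n}\lambda$.
Thus
\[
h(E_{n+1}-E_n)=\int_{\gamma_{n+1}}\lambda-\int_{\Phi\circ\gamma_n}\lambda .
\]
Both curves join $z_{n+1}$ to $z_{n+2}$.
Apply \eqref{eq:area} and Lemma \ref{lem:comm}.
\end{proof}

\begin{lemma}\label{lem:compare}
For $0\le n\le T/h$ and $0\le r\le h$,
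\[
|E_n-\bar H(Z(nh+r))|\le CN\big(Mm^{-1/2}+4^{-M}/h\big).
\]
\end{lemma}

\begin{proof}
Let $\bar Z$ solve $\dot{\bar Z}=\bar F(\bar Z)$ with $\bar Z(0)=z_n$.
Lemma \ref{lem:cons}, \eqref{eq:b2}, \eqref{eq:small} and Gr\"onwall's inequality give
\begin{gather}\label{eq:ZZ}
|Z(nh+r)-\bar Z(r)|_1\le Cm^{-1/2}(h+|r|),\qquad |r|\le Mh.
\end{gather}
The function $\bar H$ is constant along $\bar Z$, and $|\nabla_{z^i}\bar H|=|\bar F^i|\le R_1$ on the ball of radius $3\rho$ around $z_n$.
Hence, for $0\le r\le h$,
\begin{gather}\label{eq:oneperiod}
|\bar H(Z(nh+r))-\bar H(z_n)|\le CNR_1hm^{-1/2}\le CNm^{-1/2}.
\end{gather}

We now compare $\gamma_n$ with the numerical path $\beta_n(s)=Z(nh+sh)$, $s\in[0,1]$.
By \eqref{eq:R1}, $\bar Z(r)$ is holomorphic for $|r|<3\rho/R_1$, and $|\bar Z(r)-z_n|_\infty\le R_1|r|$ there.
By \eqref{eq:interp} and \eqref{eq:small}, the function
\[
\theta\longmapsto I[(\bar Z(\theta jh))_j](s)-\bar Z(\theta sh)
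\]
is holomorphic for $|\theta|<2$, with $|\cdot|_\infty$ norm at most $4C_*M\delta+2\delta\le1$.
It vanishes to order $2M$ at zero, because $I$ reproduces the powers of degree less than $2M$.
Its norm at $\theta=1$ is therefore at most $4^{-M}$.
Also, \eqref{eq:ZZ} and \eqref{eq:interp} give
\[
\big|I[(z_{n+j}-\bar Z(jh))_j](s)\big|_1\le CMhm^{-1/2}.
\]
Combining these two bounds with \eqref{eq:ZZ} at $r=sh$, we obtain
\begin{gather}\label{eq:gb}
|\gamma_n(s)-\beta_n(s)|_1\le CMhm^{-1/2}+4^{-M}.
\end{gather}

By the definition of $S$,
\[
E_n=\frac1h\int_{nh}^{(n+1)h}\bar H(Z(t))\,dt
+\frac1h\int_{nh}^{(n+1)h}P_{A(t)-\bar A}(Z(t))\,dt
+\frac1h\Big(\int_{\gamma_n}\lambda-\int_{\beta_n}\lambda\Big).
\]
By \eqref{eq:oneperiod}, the first term differs from $\bar H(Z(nh+r))$ by at most $CNm^{-1/2}$.
By Lemma \ref{lem:cons}, the second is at most $CNm^{-1/2}$ in absolute value.
For the third, use \eqref{eq:area} and \eqref{eq:gb}, with $|\gamma_n'|_\infty\le1$ and $|\beta_n'|_\infty\le\delta\le1$.
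\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Only \eqref{eq:barH} remains.
Sum Lemma \ref{lem:drift} over at most $T/h$ periods, and apply Lemma \ref{lem:compare} at both ends:
\[
\frac1N|\bar H(Z(t))-\bar H(Z(0))|\le C\Big(Mm^{-1/2}+\frac{1+T/h}{h}\,4^{-M}\Big).
\]
We have $\tau\le h\le1\le T$ and $4^{-M}\le(\tau/T)^{5/2}$.
The last term in parentheses is thus at most $2\sqrt\tau\le2m^{-1/2}$.
Finally, $M\le3L$.
\end{proof}

We can now remove the assumption on the speeds.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is Lemma \ref{lem:bal}.
For a particle that is not idle, \eqref{eq:batch} gives $|\dot V^i|\le Ce^{-|V^i|^2/\kappa^2}$.
Since $u-u^2\le1/4$, it follows that $\frac d{dt}e^{|V^i|/\kappa}\le C$ almost everywhere.
As $|V^i(0)|\le\kappa$,
\[
|V^i(t)|\le\kappa\log(e+CT)\le C\kappa L,\qquad 0\le t\le T.
\]
Proposition \ref{prop:main} therefore applies with $R=C\kappa L$, provided that $c$ in \eqref{eq:param} is small enough.
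With this choice, $Lm^{-1/2}\le C\tau^{2/5}L^2$.
By \eqref{eq:barH} and $|P_{\bar A}|\le CN$,
\begin{gather}\label{eq:kin}
\mathcal K(Z(t))\le\mathcal K(Z(0))+C+CLm^{-1/2}.
\end{gather}

Along the trajectory, every particle satisfies
\[
0\le1-\chi_i(V^i)\le|V^i|^2/\kappa^2,\qquad |\nabla\chi_i(V^i)|\le2|V^i|/\kappa^2.
\]
For an idle particle this holds because its speed is constant and larger than $\kappa$.
Let $F$ be the vector field of \eqref{eq:sys}.
Using \eqref{eq:kin} and $\kappa^{-2}=\tau^{2/5}$, we obtain
\begin{gather}\label{eq:cut}
\frac1N|H-\bar H|(Z(t))+|F-\bar F|_1(Z(t))\le C\kappa^{-2}\big(1+\mathcal K(Z(t))\big)\le C\varepsilon.
\end{gather}
Together with \eqref{eq:barH}, this proves \eqref{eq:energy}.
Together with \eqref{eq:resid}, it gives
\begin{gather}\label{eq:resid2}
\Big|Z(t+s)-Z(t)-\int_t^{t+s}F(Z(r))\,dr\Big|_1\le C\varepsilon(1+s).
\end{gather}
The field $F$ is Lipschitz in $|\cdot|_1$, with a constant $C_0$ that depends only on the Lipschitz constant of $\nabla W$.
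Gr\"onwall's inequality yields \eqref{eq:shadow}.
\end{proof}

\begin{remark}\label{rmk:half}
For $\kappa=\infty$, RBM-c is exactly RBM-1 with periodically reused divisions, and $\bar H=H$.
Take $m=\lfloor c/(\tau RL)\rfloor\ge1$ in Proposition \ref{prop:main}.
The energy error per particle is then at most $C\sqrt{\tau R}\,L^{3/2}$, as long as no speed exceeds $R$.
So the order $1/2$ is recovered up to logarithms, under a condition that can be checked during the simulation.
The factors $\chi_i$ serve only to make the theorem unconditional.
\end{remark}

\begin{remark}
The power of $m$ in \eqref{eq:barH} cannot be improved by any choice of divisions.
Take $d=1$, $p=2$, $\kappa=\infty$, $W=\cos(x-y)$ and $m\le(N-1)/2$.
Put $A=\frac1m\sum_lA^l$ and $D=A-\bar A$.
Each row of $A$ has at most $m$ nonzero entries, so $\sum_jD_{ij}^2\ge1/(2m)$.
Khintchine's inequality gives $\|D\|\ge1/(2\sqrt m)$.
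By polarization, some sign vector $\sigma$ has $|\sigma^TD\sigma|\ge N/(4\sqrt m)$.

Choose $x^i\in\{0,\pi\}$ with $\cos x^i=\sigma_i$, and $v^i=iu$.
Then $|P_D|\ge N/(8\sqrt m)$ initially.
As $\tau\to0$, RBM-c tends to the flow of $H_A$, along which $H+P_D$ is constant.
As $u\to\infty$, the average of $P_D$ over $[0,1]$ along this flow tends to zero.
Thus, for large $u$ and then small $\tau$, the energy error exceeds $N/(9\sqrt m)$ at some time in $[0,1]$.
\end{remark}

\section{Applications}\label{sec:app}

In this section the positions lie in $\mathbb T^d$, and we fix balanced divisions.

\subsection{Thermal equilibria}

The conservation of volume and of energy together control the statistics of a long simulation.
Let $W$ be analytic on $\mathbb T^d\times\mathbb T^d$.
For a probability measure $f$ on $\mathbb T^d\times\mathbb R^d$, define
\[
\mathcal E(f)=\int\frac{|v|^2}2\,df+\frac12\iint W(x,y)\,df\,df,\qquad \mathcal S(f)=-\int f\log f,
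\]
with $\mathcal S(f)=-\infty$ if $f$ has no density.
The sublevel sets of $\mathcal E$ are weakly compact, and $\mathcal S$ is upper semicontinuous on them.
Fix $e_0$ with
\[
s_0:=\sup\{\mathcal S(f):\mathcal E(f)\le e_0\}>-\infty,
\]
and let $\mathcal M$ be the set of maximizers.
These are the microcanonical equilibria.
No convexity or equivalence of ensembles is assumed.
Let $\mu_N(t)$ be the empirical measure of $Z(t)$, and let $\operatorname{dist}$ be the bounded Lipschitz distance.

\begin{corollary}\label{cor:eq}
For every $\delta_0>0$ there is $\delta_1>0$ with the following property.
Let $f_0$ be a bounded, compactly supported density with $\mathcal E(f_0)\le e_0+\delta_1$ and $\mathcal S(f_0)\ge s_0-\delta_1$.
There are $N_0$ and $\tau_0$ such that, for all $N\ge N_0$ and $\tau\le\tau_0$, RBM-c with $Z(0)\sim f_0^{\otimes N}$ and the parameters \eqref{eq:param} for $T=\exp(\tau^{-1/10})$ satisfies
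\begin{gather}\label{eq:stab}
\sup_{0\le t\le T}\mathbb P\big(\operatorname{dist}(\mu_N(t),\mathcal M)\ge\delta_0\big)\le\delta_0.
\end{gather}
Suppose in addition that $\mathcal M=\{g\}$.
Let $\psi_s$ move each particle in the static force field $-\int\nabla_xW(\cdot,y)\,dg(y,w)$.
Then
\begin{gather}\label{eq:corr}
\mathbb E|Z(t+s)-\psi_s(Z(t))|_1\le C\delta_0(1+s)e^{C_0s},\qquad 0\le t\le t+s\le T.
\end{gather}
\end{corollary}

So both the equilibrium and the motion of particles within it are reproduced at exponentially late times.

\begin{proof}
Put $\mathcal B_\eta=\{f:\mathcal E(f)\le e_0+\eta,\ \operatorname{dist}(f,\mathcal M)\ge\delta_0\}$.
By compactness and upper semicontinuity, there is $\eta>0$ such that $\mathcal S\le s_0-\eta$ on $\mathcal B_\eta$.
On this set the kinetic energy is bounded by some $E_*$.
Apply the upper bound in Sanov's theorem \cite[Theorem 6.2.10]{DZ}, with reference measure proportional to $e^{-\beta|v|^2/2}\,dx\,dv$.
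It gives
\[
\limsup_{N\to\infty}\frac1N\log\operatorname{Leb}\{z:\mu_N\in\mathcal B_\eta\}\le\beta E_*+s_0-\eta.
\]
Taking $\beta$ small, we see that this volume is at most $e^{N(s_0-3\eta/4)}$ for large $N$.

Set $\delta_1=\eta/4$.
By the law of large numbers, with probability tending to one the initial state satisfies
\[
f_0^{\otimes N}(Z(0))\le e^{-N(s_0-\eta/2)},\qquad H(Z(0))\le N(e_0+\eta/2).
\]
We have $\mathcal E(\mu_N)=H/N+O(1/N)$.
For small $\tau$ and large $N$, \eqref{eq:energy} therefore gives $\mathcal E(\mu_N(t))\le e_0+\eta$ on this event, for all $t\le T$.

For small $\tau$ no particle is idle, so $Z(0)\mapsto Z(t)$ preserves volume.
The probability that the event above occurs and $\mu_N(t)\in\mathcal B_\eta$ is thus at most $e^{-N\eta/4}$.
This proves \eqref{eq:stab}.

For \eqref{eq:corr}, let $F_g$ be the vector field of $\psi$.
Then
\[
|F(Z(r))-F_g(Z(r))|_1\le C\big(\operatorname{dist}(\mu_N(r),g)+1/N\big).
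\]
By \eqref{eq:stab}, the right side has expectation at most $C\delta_0$ for large $N$.
Insert this in \eqref{eq:resid2}, take $\tau_0$ so small that $\varepsilon\le\delta_0$, and apply Gr\"onwall's inequality.
\end{proof}

\subsection{Forces of low regularity}

The exponential time scale does not require the given force to be analytic, because the algorithm may use a smoothed one.

\begin{corollary}
Let $W$ be symmetric on $\mathbb T^d\times\mathbb T^d$, with Lipschitz gradient.
There is $b=b(d)>0$ such that the following holds for all small $\tau$.
Let $W_\eta$ be the convolution of $W$ with the Gaussian of width $\eta=\tau^b$.
Run RBM-c with $W_\eta$ and the parameters \eqref{eq:param} for $T=\exp(\tau^{-b})$.
Then \eqref{eq:energy} and \eqref{eq:shadow} hold for the energy and the flow of the original potential $W$, with $\varepsilon=(1+\mathcal K(Z(0)))\tau^b$.
The constants depend only on $W$ and $d$.
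\end{corollary}

\begin{proof}
The Fourier coefficients of $W_\eta$ are bounded by $\|W\|_\infty e^{-\eta^2(|k|^2+|l|^2)/2}$.
So Assumption \ref{ass:W} holds with $\rho=\eta/4$ and $B\le C\eta^{-2d}$.
The constants $C$ and $1/c$ of Theorem \ref{thm:main} are then $O(\eta^{-q})$ for some $q=q(d)$.

Take $b=1/(5(q+3))$.
For small $\tau$ we have $L\le2\tau^{-b}$ and $m\ge1$.
The constant in front of $1+\mathcal K(Z(0))$ in the error is
\[
O(\tau^{2/5-(q+2)b})=O(\tau^{1/5}).
\]
Finally, $\|W_\eta-W\|_{C^1}\le C\eta$.
We may thus replace $W_\eta$ by $W$ in \eqref{eq:energy} and \eqref{eq:resid2} at the cost of $C\tau^b$.
Gr\"onwall's inequality for the original field completes the proof.
\end{proof}

\section{Conclusions}\label{sec:concl}

Fresh random batches heat a Hamiltonian system within time $O(1/\tau)$.
Periodically reused batches, at the same cost per step, keep the true energy and the local dynamics for times exponential in a power of $1/\tau$.
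The estimates are uniform in the number of particles and hold for all initial states with bounded energy per particle.
For the potentials considered here, this answers the question of \cite{JLL} on long Hamiltonian simulations.

Three problems remain.
The first is to treat unsoftened singular forces, for which close encounters can be shorter than any fixed period.
The second is to remove the factors $\chi_i$ for typical initial data, which requires control of the velocity tails over exponentially long times.
The third is to describe how the method relaxes from a state that is stationary for the Vlasov equation but not thermal.

\appendix

\section{The heating of RBM-1}\label{app:heat}

\begin{proof}[Proof of Proposition \ref{prop:heat}]
Here $\chi_i=1$, so $P_A$ depends only on the positions.
Constants may depend on $W_0$, $p$ and the initial density $f_0$.

Consider one step from a fixed state $z=(x,v)$, with a random division $A$.
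Put $D=A-\bar A$ and $u=\frac1N\sum_i|v^i|$.
The step conserves $H_A=H+P_D$.
Since $\mathbb ED=0$, we have $\mathbb EP_D(x)=\mathbb EP_D(x+\tau v)=0$.
Therefore
\[
\mathbb EH(Z(\tau))-H(z)=-\mathbb E\big[P_D(X(\tau))-P_D(x+\tau v)\big].
\]

The fields $\nabla P_A$ and $\nabla P_D$ are bounded in $|\cdot|_\infty$ and Lipschitz in $|\cdot|_1$, uniformly in $N$.
So $\xi=X(\tau)-x-\tau v$ satisfies
\[
|\xi|_\infty\le C\tau^2,\qquad \Big|\xi+\frac{\tau^2}2\nabla P_A(x)\Big|_1\le C\tau^3(1+u).
\]
It follows that
\[
P_D(X(\tau))-P_D(x+\tau v)=-\frac{\tau^2}2\nabla P_D(x)\cdot\nabla P_A(x)+O(N\tau^3(1+u)).
\]
Since $\mathbb E\nabla P_D(x)=0$, we have $\mathbb E[\nabla P_D\cdot\nabla P_A]=\mathbb E|\nabla P_D|^2$.

Let $K=-\nabla W_0$.
The variance formula \cite[Lemma 3.1]{JLL} states that
\[
\mathbb E|\nabla_{x^i}P_D|^2=\Big(\frac1{p-1}-\frac1{N-1}\Big)\frac1{N-2}
\sum_{j:j\ne i}\Big|K(x^i-x^j)-\frac1{N-1}\sum_{k:k\ne i}K(x^i-x^k)\Big|^2 .
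\]
Let $\nu_N$ be the empirical measure of the positions, and define
\[
\Lambda(\nu)=\iint|K(x-y)-K*\nu(x)|^2\,\nu(dx)\,\nu(dy).
\]
We have shown that
\begin{gather}\label{eq:law}
\frac{\mathbb EH(Z(\tau))-H(z)}N=\frac{\tau^2}{2(p-1)}\Big(\Lambda(\nu_N)+O(1/N)\Big)+O(\tau^3(1+u)).
\end{gather}

It remains to bound $\Lambda$ from below along the evolution.
If $\Lambda(\nu)=0$, then for some $x$ the function $K(x-\cdot)$ is constant $\nu$-almost everywhere.
As $K$ is analytic and nonconstant, $\nu$ is singular.
The functional $\Lambda$ is weakly continuous, and the relative entropy with respect to Lebesgue measure is lower semicontinuous.
By compactness, the infimum of the entropy over $\{\Lambda\le a\}$ tends to infinity as $a\downarrow0$.
By Sanov's theorem, for every $\omega$ there is $a>0$ such that
\[
\operatorname{Leb}\{x:\Lambda(\nu_N)\le a\}\le e^{-\omega N}\qquad\text{for large }N.
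\]

Suppose that $\mathbb EH(Z(n\tau))<\mathbb EH(Z(0))+N$.
Then $\mathbb E\mathcal K(Z(n\tau))\le C_2$, so $\mathcal K(Z(n\tau))\le4C_2$ with probability at least $3/4$.
The velocities obeying this bound form a set of volume at most $C_3^N$.
The density of $Z(n\tau)$ is at most $\|f_0\|_\infty^N$, because each step preserves volume.
Choose $\omega>\log(C_3\|f_0\|_\infty)$.
Then $\Lambda(\nu_N)>a$ with probability at least $1/2$ for large $N$, uniformly in $n$ and $\tau$.

By \eqref{eq:law}, the next step raises $\mathbb EH/N$ by at least $c\tau^2$, provided that $\tau$ is small and $N$ is large.
This cannot continue for more than $1+1/(c\tau^2)$ steps, which proves the proposition.
\end{proof}

\end{document}
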